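\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\laplace}{\mathscr{L}}
\newcommand{\Ca}{\mathcal{C}_\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Self-decomposability of $\alpha$-Cauchy distributions]{Self-decomposability of $\alpha$-Cauchy and generalised Student distributions}
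\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{self-decomposability, $\alpha$-Cauchy distribution, stable process}

\begin{abstract}
Let $\Ca$ be a random variable with density proportional to $1/(1+|x|^\alpha)$, where $\alpha>1$. Yano, Yano and Yor asked whether $\Ca$ and $|\Ca|$ are self-decomposable. We prove that $\Ca$ is self-decomposable only when $\alpha=2$, while $|\Ca|$ is self-decomposable for every $\alpha\in(1,2]$. More generally, the distribution on $\RR^d$ with density proportional to $(1+|x|^\alpha)^{-b}$ is self-decomposable if and only if $\alpha\le1$ or $\alpha=2$.
\end{abstract}

\maketitle

\section{Introduction}

In this article we determine which of the densities proportional to $(1+|x|^\alpha)^{-b}$ are self-decomposable. The basic example is the law of the \emph{$\alpha$-Cauchy variable} $\Ca$,
\[
 \PP(\Ca\in dx)=\frac{\alpha\sin\frac{\pi}{\alpha}}{2\pi}\,\frac{dx}{1+|x|^\alpha},\qquad x\in\RR,\quad \alpha>1 .
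\]
It was studied by Yano, Yano and Yor~\cite{yyy} in connection with hitting times of points. If $\alpha\in(1,2]$, $u_\lambda$ is the $\lambda$-potential kernel of the symmetric $\alpha$-stable process and $\tau_0$ is the first time this process hits the origin, then
\begin{equation}\label{eq:hit}
 \EE^x e^{-\lambda\tau_0}=\frac{u_\lambda(x)}{u_\lambda(0)}=\EE\exp(i\lambda^{1/\alpha}x\,\Ca).
\end{equation}
It was asked in~\cite{yyy} whether $\Ca$, $|\Ca|$ and powers of $|\Ca|$ are self-decomposable, or at least infinitely divisible. We settle the question of self-decomposability for $\Ca$, and also for $|\Ca|$ in the range $\alpha\in(1,2]$ covered by~\eqref{eq:hit}.

The case $\alpha=2$ is classical. The Cauchy distribution is stable. Infinite divisibility of Student distributions is due to Grosswald~\cite{grosswald}, and their self-decomposability to Halgreen~\cite{halgreen}. The half-Cauchy distribution was shown to be infinitely divisible by Bondesson~\cite{bondesson87} and self-decomposable by Di\'edhiou~\cite{diedhiou}. For $\alpha\ne2$, infinite divisibility of $\Ca$ and of related variables has recently been studied by Wang~\cite{wang}. As far as we know, self-decomposability of $\Ca$ and $|\Ca|$ has remained open for $\alpha\in(1,2)$.

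The two-parameter family $(1+|x|^\alpha)^{-b}$ is used in statistics under the name of generalised $t$, or generalised Student, distributions~\cite{mcdonald}. Its members are scale mixtures of the exponential power density, proportional to $\exp(-|x|^\alpha)$. For $\alpha\in(1,2)$ the latter has tails too light to be infinitely divisible (see~\cite{steutel}, Chapter~IV), but this gives no information on heavy-tailed mixtures. In fact, $\Ca$ is infinitely divisible for these $\alpha$; see Remark~\ref{rem:id}.

Self-decomposability of $\Ca$ also has a meaning in spectral theory. By~\eqref{eq:hit}, it says that $u_{\lambda'}/u_\lambda$ is a positive definite function whenever $\lambda'>\lambda$. For $\alpha=2$ this is the property behind the sharp Lieb--Thirring inequality of Hundertmark, Lieb and Thomas~\cite{hlt} and its operator-valued version~\cite{hlw}. Lieb--Thirring inequalities for other powers of the Laplacian are discussed in the survey~\cite{frank}.

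The obstruction that we find is of the following kind. Suppose that a symmetric self-decomposable distribution on $\RR$ has characteristic function $\ph$, with $\ph(r)\sim Ar^{-\gamma}$ as $r\to\infty$. Then
\begin{equation}\label{eq:test}
 \int_0^\infty\log\frac{\ph(r)}{Ar^{-\gamma}}\,dr\le0 ,
\end{equation}
provided that the integral converges absolutely. For $\Ca$ with $\alpha\in(1,2)$, the integrand is negative for small $r$ and positive for large $r$. However, the ratio under the logarithm turns out to be an average of dilations of an elementary function whose logarithm has integral exactly zero. By Jensen's inequality, \eqref{eq:test} fails.

\subsection{Main results}
For $d\ge1$, $\alpha>0$ and $b>d/\alpha$, let $\mu_{\alpha,b}$ be the probability distribution on $\RR^d$ with density proportional to $(1+|x|^\alpha)^{-b}$.

\begin{theorem}\label{thm:main}
The distribution $\mu_{\alpha,b}$ is self-decomposable if and only if $\alpha\in(0,1]$ or $\alpha=2$. In particular, $\Ca$ is self-decomposable if and only if $\alpha=2$.
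\end{theorem}

Sufficiency follows quickly from results of Bondesson~\cite{bondesson} and of Bosch and Simon~\cite{bosch}, and the case $\alpha>2$ is elementary. The new part is the range $\alpha\in(1,2)$, where we prove a more general statement.

\begin{theorem}\label{thm:mix}
Let $d\ge1$ and $\alpha\in(1,2)$. Suppose that
\[
 f(x)=\int_{(0,\infty)}e^{-s|x|^\alpha}m(ds),\qquad x\in\RR^d,
\]
is a probability density, where $m$ is a non-negative measure such that $\int s^2m(ds)<\infty$. Then $f(x)dx$ is not self-decomposable.
\end{theorem}

Some condition on $m$ is necessary. Indeed, $t\mapsto(1+t^{1/\alpha})^{-b}$ is completely monotone, so the density of the self-decomposable distribution $\mu_{1,b}$ is also a mixture of the functions $\exp(-s|x|^\alpha)$.

Taking the absolute value reverses the answer.

\begin{theorem}\label{thm:half}
Let $\alpha\in(1,2]$ and $b\in(\tfrac1\alpha,1]$. Then the distribution on $(0,\infty)$ with density proportional to $(1+x^\alpha)^{-b}$ is self-decomposable. In particular, $|\Ca|$ is self-decomposable for every $\alpha\in(1,2]$.
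\end{theorem}

For $\alpha=2$ and $b=1$ we obtain a short real-variable proof of Di\'edhiou's theorem. We make no claim about $|\Ca|$ for $\alpha>2$, nor about other powers of $|\Ca|$.

Finally, we state a consequence for the operator $(-\Delta)^{\alpha/2}$ on $\RR$. Given points $x_1,\ldots,x_N\in\RR$ and vectors $v_1,\ldots,v_N\in\RR^N$, let
\[
 K_\lambda=\biggl(\langle v_i,v_j\rangle\,\frac{u_\lambda(x_i-x_j)}{u_\lambda(0)}\biggr)_{i,j=1}^N,\qquad\lambda>0 .
\]
This is the Birman--Schwinger matrix of the matrix-valued potential $\sum_jv_jv_j^{T}\delta_{x_j}$, normalised so that its trace does not depend on $\lambda$. For $\alpha=2$, the monotonicity lemma of~\cite{hlt,hlw} states that the sum of the $k$ largest eigenvalues of $K_\lambda$ is non-increasing in $\lambda$.

\begin{corollary}\label{cor:hlt}
For every $\alpha\in(1,2)$ there are $N$, $k$, points $x_j$, vectors $v_j$ and numbers $0<\lambda<\lambda'$ such that the sum of the $k$ largest eigenvalues of $K_{\lambda'}$ is greater than the corresponding sum for $K_\lambda$.
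\end{corollary}

Thus the lemma, in its matrix-valued form, does not extend to any $\alpha\in(1,2)$. This does not decide the value of the sharp Lieb--Thirring constant.

\subsection{Structure of the article}
Section~\ref{sec:pre} collects known facts and proves the necessary condition behind~\eqref{eq:test}. In Section~\ref{sec:b} we study an auxiliary function $B$. Theorems~\ref{thm:main} and~\ref{thm:mix} and Corollary~\ref{cor:hlt} are proved in Section~\ref{sec:iso}, and Theorem~\ref{thm:half} in Section~\ref{sec:half}. The main steps are as follows.
\begin{itemize}
\item By rotating the contour in the Fourier integral for $u_\lambda$ and inverting the Laplace transform in $\lambda$, we express the stable density through dilations of $B$ (Lemma~\ref{lem:mixture}).
\item We show that $\log B$ has integral zero (Lemma~\ref{lem:zero}). This gives Theorem~\ref{thm:mix} for $d=1$. For $d\ge2$, the sign of the second term in the tail expansion of the stable density suffices (Lemma~\ref{lem:tail}).
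\item We reduce Theorem~\ref{thm:half} to positivity of the solution of a renewal equation. At its first zero this solution would satisfy three linear relations, and we show that they are incompatible (Lemma~\ref{lem:positive}).
\end{itemize}

\section{Preliminaries}\label{sec:pre}

We write $\hat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$ for the characteristic function of a distribution $\mu$ on $\RR^d$. For functions on $(0,\infty)$ we use the notation
\[
 \laplace g(z)=\int_0^\infty e^{-zx}g(x)dx,\qquad g_1*g_2(x)=\int_0^xg_1(y)g_2(x-y)dy .
\]
Complex powers and logarithms are understood as principal values.

\subsection{Self-decomposable distributions}

\begin{definition}
A distribution $\mu$ on $\RR^d$ is \emph{self-decomposable} if for every $c\in(0,1)$ there is a distribution $\mu_c$ such that $\hat\mu(\xi)=\hat\mu(c\xi)\hat\mu_c(\xi)$ for all $\xi\in\RR^d$.
\end{definition}

\begin{lemma}[\cite{sato}, Lemma~7.5, Proposition~15.5 and Corollary~15.11]\label{lem:sato}
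\leavevmode
\begin{enumerate}
\item[(a)] If $\mu$ is self-decomposable, then $\mu$ and all $\mu_c$ are infinitely divisible. In particular, $\hat\mu$ has no zeros.
\item[(b)] If a distribution on $[0,\infty)$ has Laplace transform
\[
 \exp\biggl(-\int_0^\infty(1-e^{-zx})\,\frac{k(x)}{x}\,dx\biggr),\qquad z>0,
\]
where $k$ is non-negative and non-increasing, then it is self-decomposable.
\end{enumerate}
\end{lemma}

A density $h$ on $(0,\infty)$ is \emph{hyperbolically completely monotone} (HCM) if, for every $y>0$, the product $h(yv)h(y/v)$ is a completely monotone function of $v+1/v$. We use the same name for random variables with such a density.

\begin{lemma}[\cite{bondesson}, Section~5.1]\label{lem:hcm}
Gamma variables are HCM. If $Y_1$ and $Y_2$ are independent and HCM, then $Y_1Y_2$ is HCM, and so is $Y_1^a$ for $|a|\ge1$. If $h$ is an HCM density, then so is every probability density of the form $Cy^ah(y)$, $a\in\RR$. Every HCM variable is a generalised gamma convolution, and hence it is self-decomposable.
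\end{lemma}

\subsection{Stable L\'evy processes}
For $\beta\in(0,1)$, let $S_\beta$ be the positive stable variable with $\EE e^{-\lambda S_\beta}=\exp(-\lambda^\beta)$. Its density is bounded, and it is given by
\begin{equation}\label{eq:series}
 \eta_\beta(s)=\frac1\pi\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j!}\,\Gamma(1+j\beta)\sin(j\pi\beta)\,s^{-1-j\beta},\qquad s>0;
\end{equation}
see~\cite{feller}, Section~XVII.6.

\begin{theorem}[\cite{bosch}]\label{thm:bosch}
If $\beta\in(0,\tfrac12]$, then $S_\beta$ is HCM.
\end{theorem}

Let $\alpha\in(1,2)$. We regard the transition density of the isotropic $\alpha$-stable process in $\RR^d$ as a function of $r=|x|$:
\begin{equation}\label{eq:pt}
 p_t(r)=\frac1{(2\pi)^d}\int_{\RR^d}e^{i\xi\cdot x}e^{-t|\xi|^\alpha}d\xi=t^{-d/\alpha}p_1(t^{-1/\alpha}r).
\end{equation}
By subordination,
\begin{equation}\label{eq:sub}
 p_1(r)=\int_0^\infty(4\pi s)^{-d/2}e^{-r^2/(4s)}\eta_{\alpha/2}(s)ds>0 .
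\end{equation}
The following expansion is well known. We include the proof because the sign of the second coefficient matters.

\begin{lemma}\label{lem:tail}
Let $\alpha\in(1,2)$. There are a constant $a_1>0$ and a bounded function $Q$ on $(0,\infty)$, with a strictly positive limit at infinity, such that
\[
 p_t(r)=\frac{a_1t}{r^{d+\alpha}}\biggl(1+\frac{t}{r^\alpha}\,Q(t^{-1/\alpha}r)\biggr),\qquad t,r>0 .
\]
\end{lemma}

\begin{proof}
Take $\beta=\tfrac\alpha2$ in~\eqref{eq:series}. The first two coefficients are positive, because $\sin\frac{\pi\alpha}2>0>\sin(\pi\alpha)$. The difference between $\eta_{\alpha/2}(s)$ and the sum of the first two terms is bounded in modulus by $Cs^{-1-3\alpha/2}$. For $s\ge1$ this follows from the series, and for $s<1$ from boundedness of $\eta_{\alpha/2}$. Since
\[
 \int_0^\infty(4\pi s)^{-d/2}e^{-r^2/(4s)}s^{-1-j\alpha/2}ds
\]
is a finite positive multiple of $r^{-d-j\alpha}$ for $j=1,2,3$, formula~\eqref{eq:sub} gives
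\[
 p_1(r)=a_1r^{-d-\alpha}+a_2r^{-d-2\alpha}+O(r^{-d-3\alpha}),\qquad a_1,a_2>0 .
\]
Thus the continuous function $Q(r)=r^\alpha(a_1^{-1}r^{d+\alpha}p_1(r)-1)$ tends to $a_2/a_1$ at infinity. It tends to $0$ at the origin, so it is bounded. The formula for general $t$ follows from the scaling in~\eqref{eq:pt}.
\end{proof}

\subsection{An auxiliary lemma}

\begin{lemma}\label{lem:necessary}
Let $\mu$ be a self-decomposable distribution on $\RR^d$ such that
\[
 \hat\mu(\xi)=A|\xi|^{-\gamma}W(|\xi|),\qquad\xi\ne0,
\]
where $A,\gamma>0$, $W$ is positive and $W(r)\to1$ as $r\to\infty$. Then
\[
 g(\xi)=\log W(2|\xi|)-\log W(|\xi|)
\]
is a bounded function, and
\begin{equation}\label{eq:necessary}
 \int_{\RR^d}g(\xi)e^{-\eps|\xi|^2}d\xi\ge0,\qquad\eps>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $R(\xi)=\hat\mu(2\xi)/\hat\mu(\xi)$. This is a positive continuous function on $\RR^d$, equal to $2^{-\gamma}e^{g(\xi)}$ for $\xi\ne0$, and it tends to $2^{-\gamma}$ at infinity. Hence $g$ is bounded.

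By Lemma~\ref{lem:sato}(a) with $c=\tfrac12$, for every $t>0$ we have $R^t=\hat\nu_t$ for some distribution $\nu_t$. Let $Z$ be a standard Gaussian vector in $\RR^d$. Dominated convergence yields
\[
 \nu_t(\{0\})=\lim_{T\to\infty}\int_{\RR^d}e^{-T^2|x|^2/2}\nu_t(dx)=\lim_{T\to\infty}\EE\bigl(R(TZ)^t\bigr)=2^{-\gamma t}.
\]
Therefore $e^{tg}-1=2^{\gamma t}(R^t-2^{-\gamma t})$ is the Fourier transform of a finite non-negative measure, namely the restriction of $2^{\gamma t}\nu_t$ to $\RR^d\setminus\{0\}$. By Fubini's theorem, its integral against $e^{-\eps|\xi|^2}$ is non-negative. We divide by $t$ and let $t\to0^+$ to get~\eqref{eq:necessary}.
\end{proof}

\section{Properties of the function $B$}\label{sec:b}

In this section $d=1$ and $\alpha\in(1,2)$. We put $c_\alpha=\tfrac1\pi\sin\frac{\pi\alpha}2$ and
\[
 B(r)=\frac1{|1+e^{i\pi\alpha/2}r^{-\alpha}|^2}=\frac{r^{2\alpha}}{r^{2\alpha}+2r^\alpha\cos\frac{\pi\alpha}2+1},\qquad r>0 .
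\]
The function $B$ is positive, continuous and bounded. It tends to $1$ at infinity, and it takes each value at most twice.

The function $c_\alpha|x|^{-1-\alpha}B(|x|)$ is the density of the symmetric Boolean stable law, whose scale mixtures are studied in~\cite{arizmendi}. The next lemma states that the symmetric stable law is such a mixture. It is not new: formula~\eqref{eq:linnik} is the classical representation of the Linnik density~\cite{kotz}, and~\eqref{eq:mixture} is a form of the known multiplicative identities for stable laws~\cite{zolotarev,mainardi}. We give a direct proof. Let
\[
 M_t=(t/S_{1/\alpha})^{1/\alpha}=t^{1/\alpha}M_1,\qquad u_\lambda(x)=\int_0^\infty e^{-\lambda t}p_t(|x|)dt .
\]

\begin{lemma}\label{lem:mixture}
All positive moments of $M_1$ are finite. For $r,t>0$ we have
\begin{equation}\label{eq:linnik}
 u_1(r)=c_\alpha\int_0^\infty v^\alpha B(1/v)e^{-rv}dv
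\end{equation}
and
\begin{equation}\label{eq:mixture}
 r^{1+\alpha}p_t(r)=c_\alpha\,\EE\bigl(M_t^\alpha B(r/M_t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:pt} and Fubini's theorem,
\[
 u_1(r)=\frac1\pi\re\int_0^\infty\frac{e^{ir\xi}}{1+\xi^\alpha}\,d\xi .
\]
Since $\alpha<2$, the denominator has no zeros in the closed first quadrant, and there the integrand is $O(|\xi|^{-\alpha})$ at infinity. Since $\alpha>1$, we may rotate the contour to $\xi=iv$, $v>0$. This gives
\[
 u_1(r)=\frac1\pi\int_0^\infty\re\frac{i}{1+e^{i\pi\alpha/2}v^\alpha}\,e^{-rv}dv,
\]
which is~\eqref{eq:linnik}.

Write $S=S_{1/\alpha}$. By differentiating the Laplace transform of $S$, we find that $\EE(Se^{-zS})=\alpha^{-1}z^{1/\alpha-1}\exp(-z^{1/\alpha})$. For a non-negative Borel function $\Phi$, the substitution $t=Sy^\alpha$ therefore gives
\begin{equation}\label{eq:inverse}
\begin{aligned}
 \int_0^\infty e^{-\lambda t}\,\EE\Phi(M_t)dt&=\int_0^\infty\Phi(y)\,\alpha y^{\alpha-1}\EE(Se^{-\lambda y^\alpha S})dy\\
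 &=\lambda^{1/\alpha-1}\int_0^\infty\Phi(y)e^{-\lambda^{1/\alpha}y}dy .
\end{aligned}
\end{equation}
The choice $\Phi(y)=y^a$ shows that $\EE M_1^a<\infty$ for every $a>0$.

Now let $\Phi(y)=c_\alpha y^\alpha B(r/y)$. By the substitution $y=rv$, formula~\eqref{eq:linnik} and scaling, the right-hand side of~\eqref{eq:inverse} equals
\[
 r^{1+\alpha}\lambda^{1/\alpha-1}u_1(\lambda^{1/\alpha}r)=r^{1+\alpha}u_\lambda(r).
\]
Thus the two sides of~\eqref{eq:mixture} have the same Laplace transform with respect to $t$. Both are continuous in $t>0$, the right-hand side by dominated convergence, so they are equal.
\end{proof}

\begin{remark}\label{rem:id}
By~\eqref{eq:hit} and~\eqref{eq:linnik}, the characteristic function of $\Ca$ is decreasing and log-convex on $(0,\infty)$. Hence all its positive powers satisfy P\'olya's criterion, and $\Ca$ is infinitely divisible for $\alpha\in(1,2)$; compare~\cite{wang}.
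\end{remark}

The following cancellation is the key to the one-dimensional case.

\begin{lemma}\label{lem:zero}
The function $\log B$ is integrable over $(0,\infty)$, and
\[
 \int_0^\infty\log B(r)dr=0 .
\]
\end{lemma}

\begin{proof}
For $w\in\CC\setminus(-\infty,0]$, let
\[
 I(w)=\int_0^\infty\log(1+wr^{-\alpha})dr .
\]
The integrand is $O(|\log r|)$ as $r\to0^+$ and $O(r^{-\alpha})$ as $r\to\infty$, locally uniformly in $w$. Hence the integral converges absolutely and $I$ is holomorphic. For $w>0$, a change of variable gives $I(w)=w^{1/\alpha}I(1)$. By analytic continuation, this holds for all $w\in\CC\setminus(-\infty,0]$.

Since $\alpha<2$, we may take $w=e^{i\pi\alpha/2}$, and then $w^{1/\alpha}=i$. We have $\log B(r)=-2\re\log(1+wr^{-\alpha})$, so the integral of $\log B$ is $-2\re(iI(1))$. This is zero, because $I(1)$ is real.
\end{proof}

\begin{lemma}\label{lem:jensen}
Let $\rho$ be a probability measure on $(0,\infty)$ with finite mean and no atoms, and let
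\[
 W(r)=\int_{(0,\infty)}B(r/y)\rho(dy).
\]
If $\log W$ is integrable over $(0,\infty)$, then its integral is strictly positive.
\end{lemma}

\begin{proof}
We have
\[
 \int_{(0,\infty)}\int_0^\infty|\log B(r/y)|dr\,\rho(dy)=\int_{(0,\infty)}y\rho(dy)\int_0^\infty|\log B(r)|dr<\infty .
\]
By Fubini's theorem and Lemma~\ref{lem:zero}, the function $r\mapsto\int\log B(r/y)\rho(dy)$ is integrable, with integral zero. For every $r>0$, the function $y\mapsto B(r/y)$ takes each value at most twice, so it is not constant $\rho$-almost everywhere. Jensen's inequality is therefore strict:
\[
 \log W(r)>\int_{(0,\infty)}\log B(r/y)\rho(dy),\qquad r>0 .
\]
It remains to integrate with respect to $r$.
\end{proof}

\section{Isotropic distributions}\label{sec:iso}

\subsection{Mixtures of exponential power densities}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Write $m_a=\int s^am(ds)$. Since $f$ is integrable, $m_{-d/\alpha}<\infty$, and $m_2<\infty$ by assumption. Thus $0<m_a<\infty$ for all $a\in[-d/\alpha,2]$.

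Let $\mu(dx)=f(x)dx$. By~\eqref{eq:pt} and Fubini's theorem, $\hat\mu(\xi)=\ph(|\xi|)$, where
\begin{equation}\label{eq:phi}
 \ph(r)=(2\pi)^d\int_{(0,\infty)}p_s(r)m(ds)>0 .
\end{equation}
Put $A=(2\pi)^da_1m_1$ and $W(r)=A^{-1}r^{d+\alpha}\ph(r)$. By Lemma~\ref{lem:tail},
\[
 r^\alpha(W(r)-1)=\frac1{m_1}\int_{(0,\infty)}Q(s^{-1/\alpha}r)s^2m(ds).
\]
By dominated convergence, the right-hand side has a finite limit $\kappa>0$ as $r\to\infty$. Consequently $W(r)\to1$ and
\begin{equation}\label{eq:logw}
 \log W(r)\sim\kappa r^{-\alpha},\qquad r\to\infty .
\end{equation}
Suppose that $\mu$ is self-decomposable. Then Lemma~\ref{lem:necessary} applies with $\gamma=d+\alpha$. We show that~\eqref{eq:necessary} fails for small $\eps$.

Consider first $d\ge2$. By~\eqref{eq:logw},
\[
 g(\xi)\sim-(1-2^{-\alpha})\kappa|\xi|^{-\alpha},\qquad|\xi|\to\infty .
\]
The function $g$ is bounded, and $|\xi|^{-\alpha}$ is not integrable at infinity, because $\alpha<d$. Hence the integral in~\eqref{eq:necessary} tends to $-\infty$ as $\eps\to0^+$, a contradiction.

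Let now $d=1$. We have $\log W(r)=O(|\log r|)$ as $r\to0^+$. Together with~\eqref{eq:logw} and $\alpha>1$, this shows that $\log W$ is integrable over $(0,\infty)$. Letting $\eps\to0^+$ in~\eqref{eq:necessary}, we obtain
\begin{equation}\label{eq:contra}
 0\le2\int_0^\infty\bigl(\log W(2r)-\log W(r)\bigr)dr=-\int_0^\infty\log W(r)dr .
\end{equation}
On the other hand, by~\eqref{eq:phi} and~\eqref{eq:mixture}, $W(r)=\int B(r/y)\rho(dy)$, where
\[
 \rho(E)=\frac{2\pi c_\alpha}{A}\int_{(0,\infty)}\EE\bigl(M_s^\alpha;\,M_s\in E\bigr)m(ds).
\]
The measure $\rho$ has no atoms, since each $M_s$ has a density. Its total mass and its first moment are constant multiples of $m_1\EE M_1^\alpha$ and $m_{1+1/\alpha}\EE M_1^{1+\alpha}$, respectively, so both are finite. Since $B$ is bounded and both $B$ and $W$ tend to $1$ at infinity, the total mass is $1$. Lemma~\ref{lem:jensen} now shows that the integral of $\log W$ is strictly positive, which contradicts~\eqref{eq:contra}.
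\end{proof}

\subsection{Generalised Student distributions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(x)=C(1+|x|^\alpha)^{-b}$ be the density of $\mu=\mu_{\alpha,b}$. If $G$ is a gamma variable with shape parameter $b$ and unit scale, then
\begin{equation}\label{eq:gamma}
 f(x)=C\,\EE\exp(-G|x|^\alpha).
\end{equation}
Since $\EE G^2<\infty$, Theorem~\ref{thm:mix} shows that $\mu$ is not self-decomposable when $\alpha\in(1,2)$.

Let $\alpha>2$, and suppose that $\mu$ is self-decomposable. The function $\hat\mu$ is real-valued and has no zeros, so it is positive. As $f$ is bounded and continuous, it follows that $\hat\mu$ is integrable and that the inversion formula holds. Therefore, for some $c>0$,
\[
 f(0)-f(x)=\frac1{(2\pi)^d}\int_{\RR^d}(1-\cos(\xi\cdot x))\hat\mu(\xi)d\xi\ge c|x|^2,\qquad|x|\le1 .
\]
This is impossible, because $f(0)-f(x)=O(|x|^\alpha)$ as $x\to0$.

Finally, let $\alpha\le1$ or $\alpha=2$. Put $Y=G^{2/\alpha}S_{\alpha/2}$, with independent factors, where $S_1=1$. By Theorem~\ref{thm:bosch} and Lemma~\ref{lem:hcm}, the density $h$ of $Y$ is HCM. By~\eqref{eq:gamma},
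\[
 f(x)=C\,\EE e^{-Y|x|^2}=\int_0^\infty(y/\pi)^{d/2}e^{-y|x|^2}\tilde h(y)dy,\qquad\tilde h(y)=C(\pi/y)^{d/2}h(y).
\]
Integration with respect to $x$ shows that $\tilde h$ is a probability density. Let $1/T$ have density $\tilde h$. By Lemma~\ref{lem:hcm}, $T$ is HCM, and so it is a non-negative self-decomposable variable. Its Laplace transform $L$ thus satisfies $L(z)=L(c^2z)L_c(z)$ for every $c\in(0,1)$, where $L_c$ is the Laplace transform of a distribution on $[0,\infty)$. Since $\hat\mu(\xi)=L(|\xi|^2/4)$, we get
\[
 \hat\mu(\xi)=\hat\mu(c\xi)L_c(|\xi|^2/4).
\]
The last factor is the characteristic function of a mixture of centred Gaussian laws, so $\mu$ is self-decomposable. This last step is the argument of~\cite{halgreen}.
\end{proof}

\subsection{Birman--Schwinger matrices}

\begin{proof}[Proof of Corollary~\ref{cor:hlt}]
Let $\ph$ be the characteristic function of $\Ca$; it is positive and even. By Theorem~\ref{thm:main}, there is $c\in(0,1)$ such that $\ph(x)/\ph(cx)$ is not a characteristic function. This ratio is continuous and equal to $1$ at the origin. By Bochner's theorem, there are points $x_1,\ldots,x_N$ for which the symmetric matrix
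\[
 R=\biggl(\frac{\ph(x_i-x_j)}{\ph(c(x_i-x_j))}\biggr)_{i,j=1}^N
\]
has a negative eigenvalue. Let $k$ be the number of its positive eigenvalues. The trace of $R$ is $N$, so the sum of these $k$ eigenvalues is greater than $N$.

For small $\eps>0$, the matrix with entries $\delta_{ij}+\eps/\ph(c(x_i-x_j))$ is positive definite, so it is the Gram matrix of some vectors $v_1,\ldots,v_N$. Take $\lambda=c^\alpha$ and $\lambda'=1$. By~\eqref{eq:hit},
\[
 K_\lambda=I+\eps J,\qquad K_{\lambda'}=I+\eps R,
\]
where $I$ is the identity matrix and all entries of $J$ are equal to $1$. The sum of the $k$ largest eigenvalues is $k+\eps N$ for the former matrix, and it is strictly greater for the latter.
\end{proof}

\section{Distributions on the half-line}\label{sec:half}

Throughout this section $\alpha\in(1,2]$ and $b\in(\tfrac1\alpha,1]$. For $x\ge0$ we define
\[
 h(x)=(1+x^\alpha)^{-b},\qquad q(x)=-h'(x)=\frac{\alpha bx^{\alpha-1}}{(1+x^\alpha)^{b+1}},\qquad F(x)=xq(x).
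\]
Then $h$ is integrable, $q$ is a probability density, $q(0)=0$, and $q'$ is integrable over $(0,\infty)$. Furthermore,
\[
 F'(x)=\frac{\alpha^2bx^{\alpha-1}(1-bx^\alpha)}{(1+x^\alpha)^{b+2}}
\]
is bounded and continuous on $[0,\infty)$, and it is positive on $(0,1)$. For $x>0$, let
\begin{equation}\label{eq:lambda}
 \Lambda(x)=\frac{\alpha bh(x)-q'(x)}{q(x)}=x+x^{1-\alpha}-\frac{\alpha-1}{x}+(b+1)\sigma(x),
\end{equation}
where $\sigma(x)=\alpha x^{\alpha-1}/(1+x^\alpha)$.

\subsection{Two inequalities}

\begin{lemma}\label{lem:lambda}
If $x\ge1$ and $0<y\le x$, then $\Lambda(y)\le\Lambda(x)$.
\end{lemma}

\begin{proof}
We show that $\Lambda\le\Lambda(1)$ on $(0,1]$, and that $\Lambda$ is increasing on $[1,\infty)$.

Let $y\in(0,1]$ and $\delta=1-y$. By convexity, $y^{1-\alpha}\ge1+(\alpha-1)\delta$, and so
\[
\begin{aligned}
 (\alpha+\delta)(y^{1-\alpha}+y)&\ge(\alpha+\delta)(2-(2-\alpha)\delta)\\
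 &=2\alpha+\delta\bigl(2-\alpha(2-\alpha)-(2-\alpha)\delta\bigr)\ge2\alpha ;
\end{aligned}
\]
in the last step we used $\alpha(2-\alpha)\le1$ and $(2-\alpha)\delta\le1$. This means that $2\sigma(y)\le\alpha+\delta$. By concavity, $y^{2-\alpha}\le(2-\alpha)y+\alpha-1$, that is, $y^{1-\alpha}-(\alpha-1)/y\le2-\alpha$. Since $b\le1$, we conclude that
\[
 \Lambda(y)\le1-\delta+(2-\alpha)+\tfrac12(b+1)(\alpha+\delta)\le3-\alpha+\tfrac12(b+1)\alpha=\Lambda(1).
\]

Let now $y\ge1$ and $t=y^\alpha$. We have
\[
 \Lambda'(y)=1-(\alpha-1)(y^{-\alpha}-y^{-2})-(b+1)y^{\alpha-2}\,\frac{\alpha(1+t-\alpha)}{(1+t)^2}.
\]
The last fraction lies between $0$ and $\tfrac14$, because $(1+t-2\alpha)^2\ge0$, and its coefficient $(b+1)y^{\alpha-2}$ is at most $2$. By concavity,
\[
 y^{-\alpha}=(y^{-2})^{\alpha/2}\le\tfrac\alpha2y^{-2}+1-\tfrac\alpha2,
\]
so that $(\alpha-1)(y^{-\alpha}-y^{-2})\le(\alpha-1)(1-\tfrac\alpha2)\le\tfrac18$. Hence $\Lambda'(y)\ge\tfrac38$.
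\end{proof}

\begin{lemma}\label{lem:f}
For $x>1$ we have $\alpha bF(x)+F''(x)+\Lambda(x)F'(x)>0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lambda}, $q'=\alpha bh-\Lambda q$, and therefore $q''=-\alpha bq-\Lambda'q-\Lambda q'$. Since $F'=q+xq'$ and $F''=2q'+xq''$, we obtain
\[
 \alpha bF+F''+\Lambda F'=2q'+\Lambda q-x\Lambda'q=2\alpha bh-(x\Lambda)'q .
\]
Now $\alpha bh=(x+x^{1-\alpha})q$ and
\[
 (x\Lambda)'=2x+(2-\alpha)x^{1-\alpha}+\frac{(b+1)\alpha^2x^{\alpha-1}}{(1+x^\alpha)^2}.
\]
It follows that
\[
 \alpha bF+F''+\Lambda F'=\alpha x^{1-\alpha}q\,\biggl(1-\frac{(b+1)\alpha x^{2\alpha-2}}{(1+x^\alpha)^2}\biggr).
\]
For $x>1$ the right-hand side is positive, because $(b+1)\alpha x^{2\alpha-2}\le4x^\alpha<(1+x^\alpha)^2$.
\end{proof}

\subsection{The renewal equation}
Define
\begin{equation}\label{eq:n}
 n=F'+q*F'+q*q*F'+\cdots .
\end{equation}
For every $z>0$ we have $\laplace q(z)<1$, and the term with $j$ factors $q$ is bounded in modulus by $\|F'\|_\infty(\laplace q(z))^je^{zx}$. Thus the series converges locally uniformly, $n$ is continuous on $[0,\infty)$, and $n(x)=O(e^{zx})$ for every $z>0$. Moreover,
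\begin{equation}\label{eq:r1}
 q*n=n-F'.
\end{equation}
Since $h=1-1*q$, we have $h*n=1*(n-q*n)=1*F'$, that is,
\begin{equation}\label{eq:r0}
 h*n=F.
\end{equation}
Since $q=1*q'$ and $q'*n$ is continuous, \eqref{eq:r1} shows that $n$ is continuously differentiable on $(0,\infty)$, and
\begin{equation}\label{eq:r2}
 q'*n=n'-F''.
\end{equation}

\begin{lemma}\label{lem:positive}
We have $n(x)>0$ for all $x>0$.
\end{lemma}

\begin{proof}
On $(0,1]$ all terms in~\eqref{eq:n} are non-negative, and the second one is positive. Suppose that the assertion is false, and let $x$ be the smallest positive zero of $n$. Then $x>1$, $n>0$ on $(0,x)$, and $n'(x)\le0$. By~\eqref{eq:lambda}, \eqref{eq:r0} and~\eqref{eq:r2},
\[
 \int_0^x\Lambda(y)q(y)n(x-y)dy=\alpha b\,(h*n)(x)-(q'*n)(x)\ge\alpha bF(x)+F''(x).
\]
On the other hand, by Lemma~\ref{lem:lambda} and~\eqref{eq:r1},
\[
 \int_0^x\Lambda(y)q(y)n(x-y)dy\le\Lambda(x)\,(q*n)(x)=-\Lambda(x)F'(x).
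\]
Hence $\alpha bF(x)+F''(x)+\Lambda(x)F'(x)\le0$, contrary to Lemma~\ref{lem:f}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $H=\laplace h$, so that the distribution in question has Laplace transform $H(z)/H(0)$. For $z>0$ we have $\laplace q(z)=1-zH(z)$, and hence
\[
 \laplace F(z)=-(\laplace q)'(z)=H(z)+zH'(z).
\]
By~\eqref{eq:r0},
\[
 \laplace n(z)=1+\frac{zH'(z)}{H(z)},\qquad z>0 .
\]
Since $h$ is integrable, dominated convergence shows that $zH'(z)=-\int_0^\infty zxe^{-zx}h(x)dx$ tends to $0$ as $z\to0^+$. By Lemma~\ref{lem:positive} and monotone convergence, $n$ is a probability density. Therefore $k(x)=\int_x^\infty n(y)dy$ is positive and decreasing, and
\[
 \laplace k(z)=\frac{1-\laplace n(z)}{z}=-\frac{H'(z)}{H(z)}.
\]
Integrating this identity over $(0,z)$ and using Tonelli's theorem, we find that
\[
 \frac{H(z)}{H(0)}=\exp\biggl(-\int_0^\infty(1-e^{-zx})\,\frac{k(x)}{x}\,dx\biggr),\qquad z>0 .
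\]
The theorem follows from Lemma~\ref{lem:sato}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{arizmendi}
O.~Arizmendi, T.~Hasebe, \emph{Classical scale mixtures of Boolean stable laws}. Trans. Amer. Math. Soc. 368 (2016), 4873--4905.

\bibitem{bondesson87}
L.~Bondesson, \emph{On the infinite divisibility of the half-Cauchy and other decreasing densities and probability functions on the nonnegative line}. Scand. Actuar. J. (1987), 225--247.

\bibitem{bondesson}
L.~Bondesson, \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Lecture Notes in Statistics 76, Springer, New York, 1992.

\bibitem{bosch}
P.~Bosch, T.~Simon, \emph{A proof of Bondesson's conjecture on stable densities}. Ark. Mat. 54 (2016), 31--38.

\bibitem{diedhiou}
A.~Di\'edhiou, \emph{On the self-decomposability of the half-Cauchy distribution}. J. Math. Anal. Appl. 220 (1998), 42--64.

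\bibitem{feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II. 2nd ed., Wiley, New York, 1971.

\bibitem{frank}
R.~L.~Frank, \emph{The Lieb--Thirring inequalities: Recent results and open problems}. arXiv:2007.09326.

\bibitem{grosswald}
E.~Grosswald, \emph{The Student $t$-distribution of any degree of freedom is infinitely divisible}. Z. Wahrsch. Verw. Gebiete 36 (1976), 103--109.

\bibitem{halgreen}
C.~Halgreen, \emph{Self-decomposability of the generalized inverse Gaussian and hyperbolic distributions}. Z. Wahrsch. Verw. Gebiete 47 (1979), 13--17.

\bibitem{hlw}
D.~Hundertmark, A.~Laptev, T.~Weidl, \emph{New bounds on the Lieb--Thirring constants}. Invent. Math. 140 (2000), 693--704.

\bibitem{hlt}
D.~Hundertmark, E.~H.~Lieb, L.~E.~Thomas, \emph{A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator}. Adv. Theor. Math. Phys. 2 (1998), 719--731.

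\bibitem{kotz}
S.~Kotz, I.~V.~Ostrovskii, A.~Hayfavi, \emph{Analytic and asymptotic properties of Linnik's probability densities,~I}. J. Math. Anal. Appl. 193 (1995), 353--371.

\bibitem{mainardi}
F.~Mainardi, Yu.~Luchko, G.~Pagnini, \emph{The fundamental solution of the space-time fractional diffusion equation}. Fract. Calc. Appl. Anal. 4 (2001), 153--192.

\bibitem{mcdonald}
J.~B.~McDonald, W.~K.~Newey, \emph{Partially adaptive estimation of regression models via the generalized $t$ distribution}. Econometric Theory 4 (1988), 428--457.

\bibitem{sato}
K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge, 1999.

\bibitem{steutel}
F.~W.~Steutel, K.~van Harn, \emph{Infinite Divisibility of Probability Distributions on the Real Line}. Marcel Dekker, New York, 2004.

\bibitem{wang}
M.~Wang, \emph{Infinite divisibility of $\alpha$-Cauchy and related variables}. Preprint.

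\bibitem{yyy}
K.~Yano, Y.~Yano, M.~Yor, \emph{On the laws of first hitting times of points for one-dimensional symmetric stable L\'evy processes}. S\'eminaire de Probabilit\'es XLII, Lecture Notes in Math. 1979, Springer, Berlin, 2009, 187--227.

\bibitem{zolotarev}
V.~M.~Zolotarev, \emph{One-dimensional Stable Distributions}. Amer. Math. Soc., Providence, RI, 1986.

\end{thebibliography}

\end{document}
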